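\documentclass[american,aps,pra,twocolumn]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\openone}

\begin{document}

\title{Optimal dilation of time-dependent $\cal PT$-symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hermitian system can be simulated by a larger Hermitian one together with post-selection. The cost is measured by the success probability and by the strength of the coupling to the ancilla. In this paper, we determine the exact trade-off between the two. If the gain-loss contrast is at most $w$, a coupling $J$ suffices to reach the fraction $J^2/(J^2+w^2)$ of the largest possible success probability, for all states, at all times and in all dimensions. No larger fraction can be guaranteed. For an arbitrary two-level system, we give closed-form dilated Hamiltonians which lie on the boundary of the trade-off at every instant. For analytic Hamiltonians, we give a necessary and sufficient condition for the fraction to reach one. The solvable model of Huang \textit{et al.}, whose four-level dilation breaks down in finite time, meets this condition. We dilate it by an explicit three-level Hamiltonian that is uniformly bounded on the whole half-line and has the largest possible success probability. Among all dilations with that probability, it has the least dimension, coupling and spectral width.
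\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Non-Hermitian Hamiltonians are now a standard tool for describing gain, loss and conditioned quantum dynamics \cite{Ashida}. Among them, the $\cal PT$-symmetric ones have a special place, since their spectra can be real and can turn complex at an exceptional point (EP) \cite{Bender,Mostafazadeh}.

One way to realize such a Hamiltonian is to dilate it into a larger Hermitian one and to post-select. This was done for unbroken $\cal PT$ symmetry by G\"unther and Samsonov \cite{Gunther} and by Kawabata \textit{et al.} \cite{Kawabata}. Wu \textit{et al.} extended the method to time-dependent and broken systems \cite{Wu}. Huang \textit{et al.} then solved the dilation problem for a two-level system driven linearly through an EP \cite{Huang}. Their four-level dilation is assembled from Whittaker functions, has parameters that must be fitted to a finite time interval, and always fails at large times. The origin of such time limits was recently analyzed by Siskou and Meden \cite{Siskou}.

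The time limit alone can be removed by rescaling the evolution operator. Dogra \textit{et al.} \cite{Dogra} and Maraviglia \textit{et al.} \cite{Maraviglia} rescale it separately for each target time, and Kazmina \textit{et al.} embed a time-independent $\cal PT$-symmetric qubit into qutrit gates in this way \cite{Kazmina}. The closest work to ours is that of Gonzalez, Sim and Chitra \cite{Gonzalez}, who use a time-dependent scalar factor to obtain a single Hermitian evolution for all times. As for the costs, Uzdin and Gat minimized the time-integrated Hamiltonian norm needed to embed one lossy operator at one final time \cite{Uzdin}. Liu \textit{et al.} maximized the success probability over a class of dilations of a pseudo-Hermitian qubit \cite{Liu}. To our knowledge, it has not been determined how large a success probability can be \textit{maintained along the whole evolution} with a finite coupling, nor which Hamiltonian achieves it.

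In this paper, we answer this question. The rescaling is taken from the works above. The new results are the sharp bound (\ref{eq:main}) for arbitrary dimension, the two-level bound (\ref{eq:pareto}) with Hamiltonians that saturate it, and the criterion (\ref{eq:criterion}) for unit efficiency. For the model of Ref.~\cite{Huang}, they lead to the optimal three-level Hamiltonian (\ref{eq:H3}).

The paper is organized as follows. Section~\ref{sec:prelim} defines dilations and their costs. Section~\ref{sec:optimal} contains the general results. We treat the solvable model in Sec.~\ref{sec:solvable} and a special case in Sec.~\ref{sec:special}. Discussions and conclusions follow in Secs.~\ref{sec:discussion} and \ref{sec:conclusion}. The longer proofs are in the Appendices.

\section{The concept of dilation}
\label{sec:prelim}

Let $H(t)=R(t)+iG(t)$, $t\geqslant0$, be a piecewise continuous $n\times n$ matrix, where $R$ and $G$ are Hermitian. Its evolution operator obeys $i\dot U=HU$ and $U(0)=\id$. The \textit{gain-loss contrast} $w(t)$ is the difference between the largest and the smallest eigenvalue of $G(t)$. Matrix norms are operator norms.

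A \textit{dilation} with $m$ ancillary levels consists of a Hermitian Hamiltonian $\HH(t)$, measurable and bounded on bounded intervals, and an $(n+m)\times n$ solution of $i\dot\Phi=\HH\Phi$, such that
\begin{equation}
\HH=\begin{bmatrix}h_1&h_2\\h_2^\dag&h_4\end{bmatrix},\quad
\Phi=\begin{bmatrix}cU\\B\end{bmatrix},\quad \Phi^\dag\Phi=\id,
\label{eq:def}
\end{equation}
with a scalar $c(t)\neq0$. The input $\psi$ is encoded by the isometry $\Phi(0)$. If one post-selects the upper block at any time $t$, the state is exactly $U\psi/\|U\psi\|$. Since $c$ is known, the norm of $U\psi$ can be recovered as well. The dilations of Refs.~\cite{Wu,Huang} have constant $c$.

The phase of $c$ is removed by adding a real scalar to $\HH$, so we take $c>0$. The function $\Phi$ is locally Lipschitz. Statements about $\HH$ or about derivatives are meant for almost every $t$.

For a unit vector $\psi$, the success probability is
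\begin{equation}
p(t)=q(t)\frac{\|U\psi\|^2}{\|U\|^2},\qquad q(t):=c^2\|U\|^2\leqslant1 .
\label{eq:p}
\end{equation}
The inequality holds because $cU$ is a block of an isometry. Thus $\|U\psi\|^2/\|U\|^2$ is a ceiling for all dilations, and the \textit{efficiency} $q$ is the fraction of the ceiling that is reached. It is the same for all states. The second cost is the \textit{coupling}
\begin{equation}
J(t):=\|h_2(t)\| .
\end{equation}

Write $B=\tau cU$, and put
\[
\rho:=(UU^\dag)^{-1},\qquad \mu:=\dot c/c,\qquad K:=H+i\mu .
\]
Then Eq.~(\ref{eq:def}) and the Schr\"odinger equation for $\Phi$ are equivalent to
\begin{eqnarray}
\eta:=\id+\tau^\dag\tau&=&\rho/c^2,\label{eq:metric}\\
h_1+h_2\tau&=&K,\label{eq:row1}\\
h_2^\dag+h_4\tau&=&i\dot\tau+\tau K.\label{eq:row2}
\end{eqnarray}
These are the usual dilation equations \cite{Wu,Huang} for $K$, with metric operator $\eta$. Note that $i\dot\rho=H^\dag\rho-\rho H$, and hence $i\dot\eta=K^\dag\eta-\eta K$.

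The last equation can always be solved when $\tau$ has rank $m$. Suppose that Eqs.~(\ref{eq:metric}) and (\ref{eq:row1}) hold with $h_1=h_1^\dag$, and let $D:=i\dot\tau+\tau K-h_2^\dag$. Since $h_2\tau-\tau^\dag h_2^\dag=K-K^\dag$,
\[
\tau^\dag D-D^\dag\tau=i\dot\eta+\eta K-K^\dag\eta=0 .
\]
Therefore $D=(\tau\tau^\dag)^{-1}\tau D^\dag\tau$. Multiplying on the right by $\tau^\dag(\tau\tau^\dag)^{-1}$ shows that
\begin{equation}
h_4:=D\tau^\dag(\tau\tau^\dag)^{-1}=(\tau\tau^\dag)^{-1}\tau D^\dag .
\label{eq:h4}
\end{equation}
This matrix is Hermitian and satisfies $h_4\tau=D$, which is Eq.~(\ref{eq:row2}).

\section{The Optimal Dilation}
\label{sec:optimal}

In this section, $H(t)$ is arbitrary. We treat general dimension in Subsec.~\ref{subsec:n}, two-level systems in Subsec.~\ref{subsec:two}, and the case $q=1$ in Subsec.~\ref{subsec:unit}.

\subsection{Arbitrary dimension}
\label{subsec:n}

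Fix $q_0\in(0,1)$. \textit{Every $H$ has a dilation on $[0,\infty)$ with $m=n$, $h_1=R$, $h_4=0$, and}
\begin{equation}
q(t)=q_0,\qquad J(t)\leqslant w(t)\sqrt{\frac{q_0}{1-q_0}} .
\label{eq:upper}
\end{equation}

To see this, take $c=\sqrt{q_0}/\|U\|$, which is locally Lipschitz. For every $\psi$, the logarithmic derivative of $\|U\psi\|$ is an expectation value of $G$. Integrating over a time interval and maximizing over $\psi$, we find that $-\mu=\frac{d}{dt}\ln\|U\|$ also lies between the extreme eigenvalues of $G$. Hence $\|G+\mu\|\leqslant w$.

Moreover, $\eta\geqslant1/q_0$. So $\tau:=\sqrt{\eta-\id}$ is locally Lipschitz and satisfies $\|\tau^{-1}\|\leqslant\sqrt{q_0/(1-q_0)}$. The choice
\begin{equation}
h_1=R,\qquad h_2=i(G+\mu)\tau^{-1}
\end{equation}
solves Eq.~(\ref{eq:row1}) and obeys the bound, and Eq.~(\ref{eq:h4}) supplies $h_4$. Finally, let $i\dot V=h_4V$ with $V(0)=\id$. The substitution $B\to V^\dag B$, $h_2\to h_2V$ removes $h_4$ without changing $J$.

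This dilation starts with an ancillary qubit in the fixed state $\sqrt{q_0}|0\rangle+\sqrt{1-q_0}|1\rangle$. It uses no information about the future of $H$, and it satisfies $\|\HH\|\leqslant\|R\|+J$.

The bound (\ref{eq:upper}) cannot be improved. Let $w_0,J_0>0$, and suppose that only $w(t)\leqslant w_0$ is known and that $J(t)\leqslant J_0$ is required. \textit{The largest efficiency that can be guaranteed for all dimensions and all times is exactly}
\begin{equation}
q_{\rm opt}=\frac{J_0^2}{J_0^2+w_0^2}.
\label{eq:main}
\end{equation}
Equation (\ref{eq:upper}) attains this value. For each larger value, Appendix~\ref{app:sharp} exhibits a $\cal PT$-symmetric system on a finite interval for which it cannot be maintained. This remains true with any number of ancillary levels, arbitrarily large $h_1$ and $h_4$, and advance knowledge of $H$.

\subsection{Two-level systems}
\label{subsec:two}

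For $n=2$, we can optimize for each individual $H$. The trace of $G$ is absorbed into $c$, so we assume $\tr G=0$. Then $G^2=w^2/4$, and $\rho$ has the eigenvalues $\kappa$ and $1/\kappa$, where
\[
\kappa:=\|U\|^2\geqslant1 .
\]
\textit{Every dilation of a two-level system satisfies}
\begin{equation}
J\left(\sqrt{\frac1q-1}+\sqrt{\frac{\kappa^2}{q}-1}\right)\geqslant w .
\label{eq:pareto}
\end{equation}
Indeed, by Eq.~(\ref{eq:metric}) the bracket is the sum of the singular values of $\tau$. If $w>0$, multiply Eq.~(\ref{eq:row1}) by the Hermitian unitary $2G/w$ and take the imaginary part of the trace. This gives $w={\rm Im}\tr[(2G/w)h_2\tau]$, which is at most $J$ times that sum.

We now saturate Eq.~(\ref{eq:pareto}) at all times. For $q_0\in(0,1)$, define
\begin{equation}
\begin{aligned}
&k_0:=2q_0-1,\qquad k(t):=\min\{k_0,1/\kappa(t)\},\\
&\tau:=\frac{\rho-k}{\sqrt{1-k^2}},\quad T:=\tr\tau,\quad c^2:=\frac{\sqrt{1-k^2}}{T}.
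\end{aligned}
\label{eq:tau}
\end{equation}
The Cayley-Hamilton identity $\rho^2+\id=(\tr\rho)\rho$ shows that Eq.~(\ref{eq:metric}) holds. No matrix square root is needed.

Whenever $\kappa k_0\leqslant1$, the dilated Hamiltonian is
\begin{equation}
\HH=\begin{bmatrix}h&2iG/T\\-2iG/T&h\end{bmatrix},\qquad h=R-\frac{i}{T}[G,\tau].
\label{eq:H4}
\end{equation}
Whenever $\kappa k_0>1$, we have $T=\sqrt{\kappa^2-1}$ and $\tau=T\Pi$. Here $\Pi=uu^\dag$, and $u$ is a unit vector with $\rho u=\kappa u$. Only one ancillary level is then occupied. In terms of this level, $\tau$ becomes the row $Tu^\dag$, and
\begin{equation}
\HH=\begin{bmatrix}R-i[G,\Pi]&2iGu/T\\-2iu^\dag G/T&u^\dag Ru+i\dot u^\dag u\end{bmatrix}.
\label{eq:H3general}
\end{equation}
Appendix~\ref{app:two} verifies both formulas and joins them into one four-level dilation on $[0,\infty)$.

In both cases $\tau\geqslant0$ and $J=w/T$, so Eq.~(\ref{eq:pareto}) is an equality. \textit{Hence no dilation can have a smaller coupling than this one without having a smaller efficiency at the same instant.}

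The smaller eigenvalue of $\tau$ is $\sqrt{1/q-1}$. It equals $(1/\kappa-k)/\sqrt{1-k^2}$, which is at most $\sqrt{(1-k_0)/(1+k_0)}$. Also, $\tr\rho\geqslant2$ gives $T\geqslant2\sqrt{(1-k_0)/(1+k_0)}$. Therefore
\begin{equation}
q(t)\geqslant q_0,\qquad J(t)\leqslant\frac{w(t)}2\sqrt{\frac{q_0}{1-q_0}} ,
\label{eq:half}
\end{equation}
which halves the bound (\ref{eq:upper}). Letting $t\to0$ in Eq.~(\ref{eq:pareto}) shows that the factor $\frac12$ is the best possible. In particular, for any two-level system with constant contrast $w>0$, the largest efficiency that can be maintained with $J\leqslant J_0$ is exactly $4J_0^2/(4J_0^2+w^2)$.

For $q_0=\frac12$, Eq.~(\ref{eq:tau}) gives $\tau=\rho$. This is the state used in the biorthogonal Naimark dilation of Ref.~\cite{Gonzalez}. The family (\ref{eq:tau}) raises its guaranteed efficiency from $\frac12$ to any value below one.

\subsection{Unit efficiency}
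\label{subsec:unit}

The bounds above diverge as $q_0\to1$, but particular systems can still reach $q=1$. Let $P(t)$ project onto the eigenspace of $UU^\dag$ with the largest eigenvalue.

\textit{Let $H$ be real analytic on $[0,\infty)$. A dilation with $q\equiv1$ exists if and only if}
\begin{equation}
P(t)G(t)P(t)\in\mathbb{R}\,P(t)\quad\text{for every }t\geqslant0 .
\label{eq:criterion}
\end{equation}
\textit{In that case $n-1$ ancillary levels suffice.} The proof is in Appendix~\ref{app:unit}. The number $n-1$ is minimal as soon as $P$ has rank one at some time, because $m\geqslant{\rm rank}\,B\geqslant n-{\rm rank}\,P$.

Since $P(0)=\id$, the condition fails for every constant $H$ with $w>0$. Thus the gates of Refs.~\cite{Maraviglia,Kazmina}, which are optimal for each separate target time, cannot be generated one after another by a bounded Hamiltonian. A related singularity at the initial time is known for dilations of dissipative dynamics \cite{Dive}.

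\section{A Solvable Model}
\label{sec:solvable}

We now turn to the Hamiltonian of Ref.~\cite{Huang},
\begin{equation}
H_\omega(t)=E+\sigma_x+i\gamma\sigma_z,\qquad \gamma:=\omega t,
\label{eq:model}
\end{equation}
with $E$ real and $\omega>0$. Its EP is at $\gamma=1$, and its contrast $w=2\gamma$ is unbounded. We shall see that it nevertheless has a uniformly bounded dilation with $q\equiv1$.

\subsection{Solutions to the Schr\"odinger equation}

Write $U=\e^{-iEt}SMS^\dag$ with $S={\rm diag}(1,-i)$. Then $M$ is real and
\begin{equation}
\dot M=\begin{bmatrix}\gamma&-1\\1&-\gamma\end{bmatrix}M,\qquad M(0)=\id .
\label{eq:Mode}
\end{equation}
Each column has the form $\e^{\omega t^2/2}(f,-\dot f)^{\rm T}$, where $\ddot f+2\omega t\dot f+f=0$. Put $a:=1/(4\omega)$ and $F(x,y):={}_1F_1(x;y;-\omega t^2)$. The even and odd power series solutions give
\begin{equation}
M=\e^{\omega t^2/2}\begin{bmatrix}F(a,\frac12)&-tF(a+\frac12,\frac32)\\[2pt] tF(a+1,\frac32)&F(a+\frac12,\frac12)\end{bmatrix}.
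\label{eq:M}
\end{equation}
This is the solution of Ref.~\cite{Huang} in a basis adapted to $t=0$.

\subsection{The metric operator}
\label{subsec:metric}

The metric is determined by three real functions, defined by
\[
MM^{\rm T}=N+X\sigma_x+Z\sigma_z .
\]
With $s:=\sqrt{X^2+Z^2}$, we have
\[
N^2=1+s^2,\qquad \kappa=N+s,\qquad \kappa^2-1=2\kappa s .
\]
Equation (\ref{eq:Mode}) gives
\begin{equation}
\dot N=2\gamma Z,\qquad \dot X=2Z,\qquad \dot Z=2(\gamma N-X).
\label{eq:bloch}
\end{equation}
Near $t=0$, therefore, $Z=\omega t^2+O(t^3)$ and $X=O(t^3)$.

The key step is to show that $Z$ never returns to zero. Consider
\begin{equation}
{\cal E}:=(\gamma N-X)^2+(1-\gamma^2)Z^2-\omega NZ .
\label{eq:E}
\end{equation}
Equation (\ref{eq:bloch}) yields $\dot{\cal E}=-4\omega\gamma Z^2$. Since ${\cal E}(0)=0$, it follows that ${\cal E}<0$ for all $t>0$. At a zero of $Z$, however, ${\cal E}$ would be a square. Hence $Z>0$ for all $t>0$.

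Consequently $X>0$ for $t>0$, and \textit{$\kappa$ is strictly increasing for every $\omega>0$}. In particular, $P(t)$ has rank one for $t>0$. Together with $G(0)=0$, this verifies the criterion (\ref{eq:criterion}).

\subsection{The dilated Hamiltonian}

Define
\begin{equation}
\alpha:=\frac12\arctan\frac XZ,\quad
\Omega:=1-\frac{\gamma X}{s},\quad
J:=\frac{2\gamma}{\sqrt{\kappa^2-1}} .
\label{eq:controls}
\end{equation}
The vector $u=(\sin\alpha,\,i\cos\alpha)^{\rm T}$ satisfies $\rho u=\kappa u$. It also satisfies $u^\dag\sigma_xu=\dot u^\dag u=0$ and $i[\sigma_z,\Pi]=\sigma_x\sin2\alpha$. Equation (\ref{eq:H3general}) thus becomes
\begin{equation}
\HH_\omega=E+\begin{bmatrix}0&\Omega&iJ\sin\alpha\\ \Omega&0&J\cos\alpha\\-iJ\sin\alpha&J\cos\alpha&0\end{bmatrix},
\label{eq:H3}
\end{equation}
with eigenvalues $E$ and $E\pm\sqrt{\Omega^2+J^2}$. For every solution $\psi(t)=(\psi_1,\psi_2)^{\rm T}$ of the non-Hermitian problem, the vector
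\begin{equation}
\Psi=\frac1{\sqrt\kappa}\begin{bmatrix}\psi_1\\ \psi_2\\ \sqrt{\kappa^2-1}\,(\psi_1\sin\alpha-i\psi_2\cos\alpha)\end{bmatrix}
\end{equation}
solves $i\dot\Psi=\HH_\omega\Psi$. The third level is initially empty.

There is no singularity at $t=0$. The functions $s/t^2$ and $\sqrt{\kappa^2-1}/t$ are analytic and positive there, and $X/Z$ is analytic. So $\HH_\omega$ is real analytic on $[0,\infty)$, with $\alpha(0)=0$, $\Omega(0)=1$ and $J(0)=\sqrt{2\omega}$.

This dilation has the following properties.

(i) \textit{It has $q(t)=1$ for all $t\geqslant0$.} This holds because $c=1/\sqrt\kappa$.

(ii) \textit{It is uniformly bounded:}
\begin{equation}
J(t)\leqslant\sqrt{2\omega}+\frac1{\sqrt2},\qquad -\sqrt\omega\leqslant\Omega(t)\leqslant1 .
\label{eq:bounds}
\end{equation}

(iii) \textit{Every dilation of $H_\omega$ with $q\equiv1$ has at least three levels, a coupling of at least $J(t)$, and a spectral width of at least $2\sqrt{\Omega^2+J^2}$.}

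In (iii), the first claim follows from $\kappa>1$ and the second from Eq.~(\ref{eq:pareto}). The claim about the width and property (ii) are proved in Appendix~\ref{app:model}.

\subsection{Large time behavior}

We use the expansion \cite[Sec.~13.7]{DLMF}
\[
F(x,y)=\Gamma(y)(\omega t^2)^{-x}\left[\frac1{\Gamma(y-x)}+O(t^{-2})\right].
\]
Define
\[
\ell_1:=\frac1{\Gamma(\frac12-a)},\qquad \ell_2:=\frac{\sqrt a}{\Gamma(1-a)},
\]
which never vanish together. Equation (\ref{eq:M}) gives
\[
M=\frac{\sqrt\pi\,\e^{\omega t^2/2}}{(\omega t^2)^{a}}
\begin{bmatrix}1&0\\0&\frac1{2\gamma}\end{bmatrix}
\left(\begin{bmatrix}\ell_1&-\ell_2\\ \ell_1&-\ell_2\end{bmatrix}+O(t^{-2})\right).
\]
It follows that
\begin{equation}
\kappa=\pi(\ell_1^2+\ell_2^2)\frac{\e^{\omega t^2}}{(\omega t^2)^{2a}}\left[1+O(t^{-2})\right]
\label{eq:kappa}
\end{equation}
and that $\gamma X/s=1+O(t^{-2})$. Thus $J$ has a Gaussian decay and $\Omega=O(t^{-2})$, so that
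\begin{equation}
\int_0^\infty\|\HH_\omega(t)-E\|\,dt<\infty .
\end{equation}
The entire evolution therefore takes only a finite pulse area, although $\|H_\omega\|$ grows without bound. For a normalized input, the success probability tends to
\begin{equation}
p(\infty)=\frac{|\ell_1\psi_1(0)-i\ell_2\psi_2(0)|^2}{\ell_1^2+\ell_2^2}.
\label{eq:pinf}
\end{equation}
This is positive for all inputs but one, and its average over inputs is $\frac12$.

\section{The special case with $\omega=\frac12$}
\label{sec:special}

For $\omega=\frac12$, put $I:=\int_0^t\e^{x^2/2}dx$ and $\Delta:=\e^{t^2/2}-tI$. Then
\[
M=\e^{-t^2/4}\begin{bmatrix}1&-I\\t&\Delta\end{bmatrix},
\]
and the Hamiltonian (\ref{eq:H3}) is specified by
\begin{equation}
\begin{aligned}
N&=\tfrac12\e^{-t^2/2}\left(1+I^2+t^2+\Delta^2\right),\\
Z&=\tfrac12\e^{-t^2/2}\left(1+I^2-t^2-\Delta^2\right),\\
X&=\e^{-t^2/2}\left(t-I\Delta\right).
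\end{aligned}
\end{equation}
The controls start from $J=\Omega=1$. At the EP, $t=2$, the Taylor series of $I$ gives $I\approx4.729$. Hence $\kappa\approx4.03$, $J\approx0.51$ and $\Omega\approx0.16$ there. Since $\ell_1=0$, Eq.~(\ref{eq:pinf}) reduces to $p(\infty)=|\psi_2(0)|^2$.

For the same system, Ref.~\cite{Huang} takes $\eta(0)={\rm diag}(3.5,238)$ and obtains a dilation that lasts until $t\approx4$. If its initial state is prepared from an unknown input by the best linear filter, then $c^2=1/238$ and $q=\kappa/238$. This is about $0.4\%$ at $t=0$ and $1.7\%$ at the EP. The Hamiltonian (\ref{eq:H3}) has one level fewer and gives $q=100\%$ at all times.

\section{Discussions}
\label{sec:discussion}

The factor $c(t)$ must vary if the dilation is to last. For constant $c$, the metric of Ref.~\cite{Huang} is $(U^\dag)^{-1}\eta(0)U^{-1}$, and it is at least $\id$ exactly when $\eta(0)\geqslant U^\dag U$. By the monotonicity found in Subsec.~\ref{subsec:metric}, every choice with $\|\eta(0)\|\leqslant\Lambda$ fails no later than the unique root of $\kappa(t)=\Lambda$. The choice $\eta(0)=\Lambda\id$ reaches that time. This is the exact optimum of the breakdown time estimated in Ref.~\cite{Huang}, over all initial metrics of a given norm.

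Our efficiency counts the encoding of the input, whereas Ref.~\cite{Huang} regards the dilated initial state as given. The construction of Subsec.~\ref{subsec:n} also covers that convention. It uses only that $U$ is an invertible solution of $i\dot U=HU$, so $U$ may be replaced by $U\eta(0)^{-1/2}$. This matrix has norm at most one while the constant-$c$ dilation is valid. By Eq.~(\ref{eq:p}), we then retain at least the fraction $q_0$ of that dilation's success probability, for every state and any $q_0<1$, and there is no breakdown afterwards.

For each fixed $\omega$, the Hamiltonian (\ref{eq:H3}) is analytic at the EP, in agreement with Ref.~\cite{Huang}. The EP does become visible in the optimal cost when the drive is slow. Appendix~\ref{app:slow} shows that, at fixed $\gamma$,
\begin{equation}
\lim_{\omega\to0}J(\gamma/\omega)=\begin{cases}\sqrt{2\gamma(1-\gamma)},&0<\gamma<1,\\0,&\gamma\geqslant1.\end{cases}
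\label{eq:slow}
\end{equation}
The minimal coupling thus switches off at the EP with a square-root singularity. The value at $\gamma=\frac12$, together with $J(0)=\sqrt{2\omega}$, shows that neither term of the bound on $J$ in Eq.~(\ref{eq:bounds}) can be multiplied by a constant smaller than one.

Higher-order EPs are covered as well. For spin $j$, the evolution operator of $E+2S_x+2i\omega tS_z$ has the singular values $\kappa^{-j},\dots,\kappa^{j}$. The criterion (\ref{eq:criterion}) therefore holds, and there is a dilation with $q\equiv1$ on $4j+1$ levels.

Two limitations should be noted. As in Refs.~\cite{Wu,Huang,Gonzalez}, designing $\HH$ requires $U(t)$, so these are optimal physical realizations and not fast algorithms for large systems. Also, we have not found the best constant in Eq.~(\ref{eq:upper}) for each fixed $n\geqslant3$. It lies between $\frac12$ and $1$. The lower value follows by letting $t\to0$ in $w\leqslant2\|G+\mu\|\leqslant2J\|\tau\|$, which is a consequence of Eq.~(\ref{eq:row1}).

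\section{Conclusion}
\label{sec:conclusion}

We have found the exact trade-off between efficiency and coupling for dilations of time-dependent non-Hermitian systems, both uniformly in the dimension and for each two-level system. We have also characterized the analytic systems that admit unit efficiency. The linearly driven $\cal PT$-symmetric model is one of them. It has an explicit and bounded three-level dilation which never breaks down, and which is optimal in success probability and, at that probability, in dimension, coupling and spectral width.

\appendix

\section{Sharpness of Eq.~(\ref{eq:main})}
\label{app:sharp}

For any dilation and any unit input, the Schr\"odinger equation gives $\dot p=2\,{\rm Im}\langle cU\psi|h_2B\psi\rangle$. Hence
\begin{equation}
\frac{d}{dt}\ln p\geqslant-2J\sqrt{1/p-1}.
\label{eq:rate}
\end{equation}
Let $q_{\rm opt}<q_0\leqslant1$. Then $J_0\sqrt{1/q_0-1}<w_0$, so we can choose $\delta>0$ with
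\[
\epsilon:=w_0-J_0\sqrt{\e^{2w_0\delta}/q_0-1}>0 .
\]
Choose an integer $L$ with $q_0\e^{2\epsilon L\delta}>1$, and let $t_j:=j\delta$. On $L$ qubits, define
\[
H(t)=\frac{iw_0}2\sigma_z^{(j)}\quad\text{for }t_{j-1}\leqslant t<t_j,\quad 1\leqslant j\leqslant L .
\]
This Hamiltonian is $\cal PT$-symmetric, with ${\cal P}=\sigma_x^{\otimes L}$ and $\cal T$ the complex conjugation. It has $w=w_0$ and $\|U\|=\e^{w_0t/2}$.

Suppose that a dilation has $J\leqslant J_0$ and $q\geqslant q_0$ on $[0,t_L]$. On the $j$th interval, apply Eq.~(\ref{eq:rate}) to the input in which only the $j$th spin is down. For this input,
\[
p(t)=q(t)\,\e^{-2w_0(t-t_{j-1})}\geqslant q_0\e^{-2w_0\delta}.
\]
It follows that $\frac{d}{dt}\ln q\geqslant2\epsilon$ on that interval. But $q$ is continuous and does not depend on the input. Adding over all the intervals gives $q(t_L)\geqslant q_0\e^{2\epsilon L\delta}>1$, which is impossible.

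\section{The two-level Hamiltonians}
\label{app:two}

The functions in Eq.~(\ref{eq:tau}) are locally Lipschitz. For traceless $G$ and any $2\times2$ matrix $Y$,
\begin{equation}
GY+YG=(\tr Y)G+\tr(GY)\,\id .
\label{eq:anti}
\end{equation}

On the set where $\kappa k_0\leqslant1$, the function $k$ is constant, so $\dot k=0$ almost everywhere on it. From $\tr\dot\rho=-2\tr(G\rho)$ we obtain $\mu=-\dot T/(2T)=\tr(G\tau)/T$. Equation (\ref{eq:anti}) then gives
\[
h+\frac{2iG\tau}T=R+\frac iT(G\tau+\tau G)=K,
\]
which is Eq.~(\ref{eq:row1}). Using this and $\id+\tau^2=T\rho/\sqrt{1-k^2}$, we get
\[
-\frac{2iG}T+h\tau=K\tau-\frac{2iG\rho}{\sqrt{1-k^2}} .
\]
On the other hand,
\[
i\dot\tau+\tau K=\frac{H^\dag\rho-kH}{\sqrt{1-k^2}}+i\mu\tau=K\tau-\frac{2iG\rho}{\sqrt{1-k^2}} .
\]
This proves Eq.~(\ref{eq:row2}) for the Hamiltonian (\ref{eq:H4}).

Next, consider any open interval on which $\kappa>1$, and choose $u$ locally Lipschitz. Take $c=1/\sqrt\kappa$, $T=\sqrt{\kappa^2-1}$ and $\tau=Tu^\dag$. Then $\id+T^2\Pi=\kappa\rho$, which is Eq.~(\ref{eq:metric}). From $\dot\kappa=u^\dag\dot\rho u=-2\kappa\,u^\dag Gu$ we obtain $\mu=\tr(G\Pi)$. Equation (\ref{eq:row1}) follows from Eq.~(\ref{eq:anti}) with $Y=\Pi$. The scalar (\ref{eq:h4}) is
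\[
h_4=\frac{i\dot T}{T}+i\dot u^\dag u+u^\dag Ku+\frac{2i\,u^\dag Gu}{T^2}.
\]
It is known to be real, so it equals its real part $u^\dag Ru+i\dot u^\dag u$. This proves Eq.~(\ref{eq:H3general}). The coupling is $2\|Gu\|/T=w/T$.

Finally, on the open set where $\kappa k_0>1$, identify the single ancillary level with the vector $u$ of a two-level ancilla. Then $\tau=T\Pi$, as in Eq.~(\ref{eq:tau}), and the blocks become
\[
h_2=2iG\Pi/T,\qquad h_4=\Pi R\Pi+i[\dot\Pi,\Pi].
\]
Indeed, this $h_4$ maps $u$ to $i\dot u+(u^\dag Ru+i\dot u^\dag u)u$, as the identification requires. The eigenvalues of $\rho$ are separated by at least $1/k_0-k_0$ on this set, so $\dot\Pi$ is bounded on its bounded subsets. The two cases together give a locally bounded $\HH$ that solves Eqs.~(\ref{eq:row1}) and (\ref{eq:row2}) almost everywhere on $[0,\infty)$.

\section{The criterion for unit efficiency}
\label{app:unit}

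Suppose that $q\equiv1$ and that Eq.~(\ref{eq:criterion}) fails at $t_0$. Then the range of $P(t_0)$ contains unit vectors $u_\pm$ with $u_+^\dag Gu_+>u_-^\dag Gu_-$. Let $v_\pm$ be the normalized vectors $U(t_0)^{-1}u_\pm$. Both $\|Uv_\pm\|$ equal $\|U\|$ at $t_0$, and their logarithmic derivatives there are $u_\pm^\dag Gu_\pm$. Hence $B(t_0)v_-=0$, while for small $t-t_0>0$,
\[
\|B(t)v_-\|^2\geqslant1-\frac{\|Uv_-\|^2}{\|Uv_+\|^2}\geqslant C(t-t_0)
\]
with some $C>0$. This contradicts the Lipschitz continuity of $B$.

Conversely, assume Eq.~(\ref{eq:criterion}). By Rellich's theorem \cite[Chap.~II, Sec.~6]{Kato}, a real-analytic Hermitian matrix on an interval has analytic eigenvalues and analytic orthonormal eigenvectors. Thus $U^\dag U=\sum_j\sigma_j^2v_jv_j^\dag$, with $\sigma_j>0$ and $v_j$ analytic. With $u_j:=Uv_j/\sigma_j$, we have $\dot\sigma_j=\sigma_j\,u_j^\dag Gu_j$. So all the branches $\sigma_j$ that are maximal at a given time have the same slope at that time.

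Two analytic branches either coincide or meet at isolated points. Hence $[0,\infty)$ splits into a locally finite family of closed intervals, on each of which one branch $\sigma_*$ is maximal. On such an interval, $f_j:=1-\sigma_j^2/\sigma_*^2$ is analytic and nonnegative. Its zeros, including those at the endpoints, are at least double. Therefore $\sqrt{f_j}$ is locally Lipschitz.

Take $c=1/\sigma_*$, and let $B$ consist of the $n-1$ rows $\sqrt{f_j}\,v_j^\dag$ with $j\neq *$. When the maximal branch changes from $j$ to $l$, both $f_j$ and $f_l$ vanish, and we give the row used by $l$ to $j$. The resulting $\Phi$ is a locally Lipschitz isometry. Since $\dot\Phi^\dag\Phi$ is anti-Hermitian, the matrix
\[
\HH=i\dot\Phi\Phi^\dag-i\Phi\dot\Phi^\dag+i\Phi(\dot\Phi^\dag\Phi)\Phi^\dag
\]
is Hermitian. It is locally bounded and satisfies $\HH\Phi=i\dot\Phi$.

\section{Bounds for the solvable model}
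\label{app:model}

Let $t>0$ and $b:=1+X^2$. Using $N^2=b+Z^2$, Eq.~(\ref{eq:E}) can be written as
\[
b\,{\cal E}=(b\gamma-NX)^2+Z^2-\omega bNZ .
\]
Since ${\cal E}<0$, we obtain
\begin{equation}
\gamma<\frac{NX}b+\sqrt{\frac{\omega NZ}b}.
\label{eq:gamma}
\end{equation}

Multiply Eq.~(\ref{eq:gamma}) by $\sqrt{2/(\kappa s)}$, so that the left side becomes $J$. The second term is then at most $\sqrt{2\omega}$, because $N\leqslant\kappa$, $Z\leqslant s$ and $b\geqslant1$. For the first term there are two cases. If $s\leqslant1$, then $X/b\leqslant s/N^2$, and its square is at most
\[
\frac{2s}{N^2\kappa}=2\,\frac sN\left(1-\frac sN\right)\leqslant\frac12 .
\]
If $s\geqslant1$, then $X/b\leqslant\frac12$, and its square is at most $N^2/(2\kappa s)$. This is again at most $\frac12$, since $\kappa s=Ns+s^2\geqslant N^2$. The bound on $J$ follows.

Now multiply Eq.~(\ref{eq:gamma}) by $X/s$ and use $X^2/b\leqslant s^2/N^2$. This gives
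\[
0<\frac{\gamma X}s<\frac sN+\sqrt{\frac{\omega Z}N}<1+\sqrt\omega ,
\]
which is the bound on $\Omega$.

It remains to bound the spectral width. Let $\HH'$ be any dilation with $q\equiv1$, and fix $t>0$. Equation (\ref{eq:metric}) forces $\tau=Tvu^\dag$ for some unit ancillary vector $v$. Let $\HH''$ be the compression of $\HH'$ to $\mathbb{C}^2\oplus\mathbb{C}v$. Both $\HH''$ and $\HH_\omega$ satisfy Eq.~(\ref{eq:row1}) with the same $K$. The blocks of their difference therefore obey $\delta h_1=-T\,\delta h_2\,u^\dag$. Since $\delta h_1$ is Hermitian,
\[
\HH''-\HH_\omega=\begin{bmatrix}x\Pi&-xu/T\\-xu^\dag/T&y\end{bmatrix}
\]
with $x$ and $y$ real.

Consider the antiunitary involution $\Theta(z_1,z_2,z_3)=(z_1^*,-z_2^*,z_3^*)$. It fixes $(u,0)$ and $(0,0,1)$, so it commutes with this difference. It anticommutes with $\HH_\omega-E$, by Eq.~(\ref{eq:H3}). Hence, for every real $\lambda$,
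\[
\HH_\omega-E=\tfrac12\left[(\HH''-\lambda)-\Theta(\HH''-\lambda)\Theta\right].
\]
Taking norms gives $\sqrt{\Omega^2+J^2}\leqslant\|\HH''-\lambda\|\leqslant\|\HH'-\lambda\|$. The minimum of the right side over $\lambda$ is half the spectral width of $\HH'$.

\section{The slow limit}
\label{app:slow}

Restrict to $0\leqslant\gamma\leqslant\gamma_0<1$, and define
\[
\nu:=\sqrt{1-\gamma^2},\quad \tilde N:=\frac{N-\gamma X}\nu,\quad \zeta:=\frac{X-\gamma N}\nu+iZ .
\]
Then $\tilde N=\sqrt{1+|\zeta|^2}$ and $\zeta(0)=0$. Equation (\ref{eq:bloch}) becomes
\[
\frac{d\tilde N}{dt}=-\frac\omega{\nu^2}\,{\rm Re}\,\zeta,\qquad
\dot\zeta=-2i\nu\zeta-\frac\omega{\nu^2}\tilde N .
\]
By Gr\"onwall's inequality, $\tilde N\leqslant\e^{{\rm artanh}\,\gamma_0}$, and so $d\tilde N/dt=O(\omega)$. The second equation gives
\[
\zeta(t)=-\int_0^t\frac{\omega\tilde N(t')}{\nu(t')^2}\exp\left(-2i\int_{t'}^t\nu\right)dt' .
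\]
Integrate by parts once. The boundary terms are $O(\omega)$. The remaining integrand contains the derivative of $\omega\tilde N/\nu^3$, which is $O(\omega^2)$, and the interval has length $O(1/\omega)$. Thus $\zeta=O(\omega)$.

It follows that $N\to1/\nu$, $X\to\gamma/\nu$ and $Z\to0$ as $\omega\to0$. Therefore $\kappa^2\to(1+\gamma)/(1-\gamma)$, which proves Eq.~(\ref{eq:slow}) for $\gamma<1$. For $\gamma\geqslant1$, monotonicity gives $\kappa(\gamma/\omega)\geqslant\kappa(\gamma_0/\omega)$ for every $\gamma_0<1$. Hence $\kappa\to\infty$ and $J\to0$.

\end{document}
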